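\documentclass[a4paper,11pt,oneside]{amsart}
\usepackage{amssymb}
\usepackage[margin=2cm,centering]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\sprod}[2]{\langle #1,#2\rangle}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title[Unimodal convolution semigroups without scaling]
{Uniform asymptotics and two-sided estimates of unimodal convolution semigroups without scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We estimate from both sides the transition density of an arbitrary isotropic unimodal L\'evy process on $\RR^d$, at all times and all points. The bounds match up to a dilation of the space variable by $1\pm\epsilon$ and a constant depending only on $d$ and $\epsilon$. For exponents in a de Haan class, with no restriction on the auxiliary function, we also find an asymptotic formula which is uniform in $t\in(0,\infty)$.
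\end{abstract}

\maketitle

\section{Introduction}

Consider an isotropic unimodal L\'evy process $\mathbf X$ in $\RR^d$, and write $\psi$, $\nu$ and $p(t,x)$ for its L\'evy--Khintchine exponent, L\'evy density and transition density. When the scaling indices of $\psi$ lie in $(0,2)$, sharp estimates of $p(t,x)$ are due to Bogdan, Grzywny and Ryznar \cite{BGR}, who left the endpoints open. For regularly varying $\psi$ the asymptotics are in \cite{CGT}. The index $2$ was reached in \cite{Mimica, BKKL}, under other scaling conditions.

The index $0$ is the subject of the paper \cite{GRT} by Grzywny, Ryznar and Trojan. Suppose that $\psi$ belongs to the de Haan class $\Pi^\infty_\ell$, see \eqref{eq:haan}, and that $\ell$ is \emph{bounded}. They proved in \cite[Theorems 3.9 and 5.7]{GRT} that
\begin{equation}\label{eq:GRT1}
\lim_{\substack{t\to0^+\\ t\psi(|x|^{-1})\to\infty}}
\frac{p(t,x)}{t|x|^{-d}\ell(|x|^{-1})e^{-t\psi(|x|^{-1})}}=\frac{\Gamma(d/2)}{2\pi^{d/2}},
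\end{equation}
and that, for $t$ and $|x|$ small enough,\footnote{We write $A\asymp B$ when $A/B$ stays between two positive constants, and $A\sim B$ when $A/B\to1$.}
\begin{equation}\label{eq:GRT2}
p(t,x)\asymp t|x|^{-d}\ell(|x|^{-1})e^{-t\psi(|x|^{-1})}.
\end{equation}
For general $\ell$ they obtained the asymptotics as $x\to0$ and $t\psi(|x|^{-1})\to0$. They also pointed out the difficulty of finding one form of estimates for all slowly varying exponents. Later Cho, Kang and Kim \cite{CKK} treated $\nu(x)\asymp|x|^{-d}\ell(|x|^{-1})$ with $\ell$ weakly scaling and either bounded or almost increasing. Their lower and upper bounds have different constants in the exponential factor, so in general they are not comparable.

In this article we remove the restrictions on $\ell$ and $t$ from the asymptotics, and all hypotheses other than isotropic unimodality from the two-sided estimates.

To describe the asymptotics, set
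\begin{equation}\label{eq:H}
H(t,r)=(2\pi)^{-d}\int_{|\xi|<1/r}\big(e^{-t\psi(\xi)}-e^{-t\psi(1/r)}\big)\ud\xi .
\end{equation}
In Theorem \ref{thm:asym} we show that for every $\psi\in\Pi^\infty_\ell$, as $x\to0$ and \emph{uniformly in $t>0$},
\[
p(t,x)\sim H(t,|x|)+a\beta(a)\,|x|^{-d}e^{-t\psi(|x|^{-1})},\qquad a=t\ell(|x|^{-1}),
\]
where $\beta$ is the explicit function \eqref{eq:beta}. The same holds as $|x|\to\infty$ if $\psi\in\Pi^0_\ell$. In particular $p(t,x)\asymp H(t,|x|)$ for all times. The behaviour changes at $a=d$. It follows that \eqref{eq:GRT2} holds for $t\le T$ if and only if $T\limsup_{s\to\infty}\ell(s)<d$, and that both \eqref{eq:GRT1} and \eqref{eq:GRT2} fail whenever $\ell$ is unbounded.

Our main result, Theorem \ref{thm:main}, concerns \emph{every} isotropic unimodal L\'evy process; a Gaussian part and a finite L\'evy measure are allowed. We define one function $F$ directly in terms of the L\'evy triplet, see \eqref{eq:F}, and prove that for all $\epsilon\in(0,1/2]$, $t>0$ and $x\ne0$,
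\begin{equation}\label{eq:intro-main}
C^{-1}p\big(t,(1+\epsilon)x\big)\le F(t,|x|)\le C\,p\big(t,(1-\epsilon)x\big),\qquad C=C(d,\epsilon).
\end{equation}
The function $F$ is the sum of an integral over the level sets of $\nu$ and a large deviation term. In this generality \eqref{eq:intro-main} is false for $\epsilon=0$, see Example \ref{ex:zero}.

No dilation is needed if $\mathbf X$ is a pure jump process and $\nu(s)\le C(r/s)^{d+\alpha}\nu(r)$ for some $\alpha<2$ and all $s<r<r_0$. This covers $\Pi_\ell^\infty$ and all processes of \cite{CKK}. For $|x|<r_0$ and bounded $t$ (all $t$ if $r_0=\infty$) we then obtain
\begin{equation}\label{eq:intro-q}
p(t,x)\asymp t\int_0^{\nu(x)}\exp\Big(-t\int_{\RR^d}\min\{\nu(y),u\}\ud y\Big)\ud u,
\end{equation}
with the same exponent in both bounds. Theorem \ref{thm:D} gives a companion estimate in terms of $\psi$, valid for all $t$, together with a necessary and sufficient condition for it. It is a heat kernel counterpart of the Green function bounds of Grzywny and Kwa\'snicki \cite{GK}.

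The estimates rest on the classical representation of a unimodal density as a mixture of uniform densities on balls. We condition on the largest ball used up to time $t$, which is a variant of Meyer's decomposition (see \cite{BGK}). Formula \eqref{eq:intro-q} is analogous to the exact formula for isotropic heat kernels on ultrametric spaces \cite{BGPW}. For the large deviation term we use the standard splitting into small and large jumps and Cram\'er's change of measure (see \cite{Nagaev}). Universal bounds for quantiles of symmetric sums, accurate up to a fixed factor, were found by Klass and Nowicki \cite{KN}.

Section \ref{sec:pre} fixes the notation, and Section \ref{sec:asym} contains the asymptotics. The decomposition is introduced in Section \ref{sec:level} and applied to the estimates in Section \ref{sec:est}; these two sections do not depend on Section \ref{sec:asym}. Examples are collected in Section \ref{sec:ex}.

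\section{Preliminaries}\label{sec:pre}

Throughout, $\mathbf X=(X_t:t\ge0)$ is a non-constant L\'evy process with $\EE e^{i\sprod{\xi}{X_t}}=e^{-t\psi(\xi)}$, where
\[
\psi(\xi)=\sigma^2|\xi|^2+\int_{\RR^d}\big(1-\cos\sprod{\xi}{y}\big)\nu(y)\ud y,
\]
$\sigma\ge0$, and $\nu$ is radial and radially non-increasing. By \cite{Watanabe}, these are exactly the \emph{isotropic unimodal} processes: apart from a possible atom at $0$, the law of $X_t$ has a radial and radially non-increasing density $p(t,\cdot)$. We identify radial functions with their profiles, and we take the profiles of densities to be right-continuous. By \cite[Proposition 2]{BGR},
\begin{equation}\label{eq:pi}
\psi(s)\le\pi^2\psi(u),\qquad 0\le s\le u.
\end{equation}
Let $B_r$ be the open ball of radius $r$ centred at $0$. We use Pruitt's functions
\[
K(r)=r^{-2}\Big(2d\sigma^2+\int_{B_r}|y|^2\nu(y)\ud y\Big),\qquad h(r)=K(r)+\int_{|y|\ge r}\nu(y)\ud y.
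\]
The function $K$ is positive and continuous, and $r^d\nu(r)\le C(d)K(r)$. The function $h$ is non-increasing, and $h(\infty)=0$.

Let $\ell$ be positive and slowly varying at infinity. We write $\psi\in\Pi^\infty_\ell$ if
\begin{equation}\label{eq:haan}
\frac{\psi(\lambda u)-\psi(u)}{\ell(u)}\longrightarrow\log\lambda,\qquad\lambda>0,
\end{equation}
as $u\to\infty$. The class $\Pi^0_\ell$ is defined likewise, with $\ell$ slowly varying at zero and $u\to0^+$. The convergence in \eqref{eq:haan} is locally uniform in $\lambda\in(0,\infty)$, see \cite[Theorem 3.1.16]{BGT}. By Potter's theorem \cite[Theorem 1.5.6]{BGT}, for each $\gamma>0$ and all sufficiently large (respectively, small) $s$ and $u$,
\begin{equation}\label{eq:potter}
\ell(s)\le2\ell(u)\max\{s/u,u/s\}^\gamma .
\end{equation}

\section{Asymptotics for heat kernels}\label{sec:asym}

In this section $\psi\in\Pi^\infty_\ell$ or $\psi\in\Pi^0_\ell$, and constants may depend on the process. For $a\in[0,d]$ put
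\[
\kappa(a)=\frac{\Gamma(1+(d-a)/2)}{2^a\pi^{d/2}\,\Gamma(1+a/2)},
\]
so that $\kappa(d)=(2\pi)^{-d}|B_1|$, and let
\begin{equation}\label{eq:beta}
\beta(a)=\frac{\kappa(a)-\kappa(d)}{d-a}\quad\text{for }0\le a<d,\qquad\beta(a)=0\quad\text{for }a\ge d.
\end{equation}
The function $\kappa$ is smooth, and it is decreasing because $\Gamma'/\Gamma>-\log2$ on $[1,\infty)$. Hence $\beta$ is bounded and non-negative.

\subsection{Increments of the exponent}

\begin{lemma}\label{lem:incr}
Let $\psi\in\Pi_\ell^\infty$ (respectively, $\psi\in\Pi^0_\ell$) and $\gamma\in(0,1)$. There is $C>0$ such that for all sufficiently large (respectively, small) $u$,
\begin{align}
|\psi(\lambda u)-\psi(u)|&\le C\ell(u)(\lambda^{-\gamma}+\lambda^2),&&\lambda>0,\label{eq:incr}\\
\psi(\lambda u)&\ge\psi(u),&&\lambda\ge2.\label{eq:mono}
\end{align}
\end{lemma}

\begin{proof}
Choose $N=[s_0,\infty)$ (respectively, $N=(0,s_0]$) so that \eqref{eq:potter} holds on $N$ and, for $s\in N$, we have $|\psi(\lambda s)-\psi(s)|\le\ell(s)$ if $\lambda\in[1/2,2]$, and $\psi(\lambda s)\ge\psi(s)$ if $\lambda\in[2,4]$. If $u,\lambda u\in N$, then summation over dyadic scales gives
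\[
|\psi(\lambda u)-\psi(u)|\le C\ell(u)\max\{\lambda,\lambda^{-1}\}^\gamma.
\]
In this case \eqref{eq:mono} holds too, since every $\lambda\ge2$ is a product of numbers from $[2,4]$.

Now let $\lambda u\notin N$. For $\psi\in\Pi_\ell^\infty$ this means $u/s_0<1/\lambda$. Since $u^\gamma\ell(u)\to\infty$,
\[
|\psi(\lambda u)-\psi(u)|\le|\psi(s_0)-\psi(u)|+C\le C\ell(u)(u/s_0)^\gamma\le C\ell(u)\lambda^{-\gamma}.
\]
For $\psi\in\Pi^0_\ell$ we have $\lambda u>s_0$, so $|\psi(\lambda u)-\psi(u)|\le C(\lambda u)^2\le C\lambda^2\ell(u)$ for small $u$. Moreover, by \eqref{eq:pi}, $\psi(\lambda u)\ge\pi^{-2}\psi(s_0)\ge\psi(u)$ for small $u$.
\end{proof}

\subsection{Uniform asymptotics}

By passing to subsequences, it suffices to check statements uniform in $t$ along sequences $t_n>0$ and $r_n\to0$ (respectively, $r_n\to\infty$) such that
\[
a_n=t_n\ell(1/r_n)\longrightarrow a\in[0,\infty].
\]
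Given such sequences, we set $S_n=a_nr_n^{-d}e^{-t_n\psi(1/r_n)}$ and
\[
\Lambda_n(\xi)=\frac{\psi(\xi/r_n)-\psi(1/r_n)}{\ell(1/r_n)},\qquad
g_n=\frac{e^{-a_n\Lambda_n}-1}{a_n},\qquad
H_n=(2\pi)^{-d}\int_{B_1}g_n(\xi)\ud\xi .
\]
Then $H(t_n,r_n)=S_nH_n$, and $\Lambda_n(\xi)\to\log|\xi|$ locally uniformly on $\RR^d\setminus\{0\}$. If $a<\infty$, then $g_n$ converges pointwise to $g(\xi)=(|\xi|^{-a}-1)/a$, which is read as $-\log|\xi|$ for $a=0$. We also note that
\begin{equation}\label{eq:gn}
g_n^-\le\Lambda_n^+,\qquad|g_n|\le|\Lambda_n|\max\{1,e^{-a_n\Lambda_n}\}.
\end{equation}

\begin{lemma}\label{lem:Hn}
We have $\int_{B_1}g_n^-\to0$. If $a<d$, then
\[
\liminf_{n\to\infty} H_n\ge(2\pi)^{-d}\int_{B_1}g(\xi)\ud\xi=\frac{\kappa(d)}{d-a}.
\]
If $a\ge d$, then $b^{-a_n}H_n\to\infty$ for every $b\ge1$.
\end{lemma}

\begin{proof}
On $B_1$ we have $\Lambda_n^+\to0$, so the first claim follows from \eqref{eq:gn}, \eqref{eq:incr} and dominated convergence. For finite $a$ the other claims follow from Fatou's lemma applied to $g_n^+$, because $\int_{B_1}g=\infty$ when $a\ge d$. Let $a=\infty$. For large $n$ we have $\Lambda_n\le-\log(2b)$ on the annulus $(4b)^{-1}<|\xi|<(3b)^{-1}$. Thus $H_n\ge c\,((2b)^{a_n}-1)/a_n-o(1)$ with $c=c(d,b)>0$.
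\end{proof}

\begin{theorem}\label{thm:asym}
Let $\mathbf X$ be an isotropic unimodal L\'evy process with $\psi\in\Pi^\infty_\ell$. Then
\[
\lim_{r\to0^+}\ \sup_{t>0}\ \bigg|\frac{p(t,r)}{H(t,r)+\beta\big(t\ell(1/r)\big)\,t\,r^{-d}\ell(1/r)e^{-t\psi(1/r)}}-1\bigg|=0 .
\]
If $\psi\in\Pi^0_\ell$, the same holds as $r\to\infty$.
\end{theorem}

\begin{proof}
We have to show that
\begin{equation}\label{eq:goal}
p(t_n,r_n)/S_n=H_n+\beta(a_n)+o(H_n).
\end{equation}
Let $\varphi$ be a smooth radial probability density with compact support in $B_2\setminus\{0\}$. Its Fourier transform satisfies $\int\hat\varphi=0$ and $|\hat\varphi(\xi)-1|\le2|\xi|$. By Fourier inversion,
\[
P_n:=S_n^{-1}\int_{\RR^d}p(t_n,r_ny)\varphi(y)\ud y=(2\pi)^{-d}\int_{\RR^d}g_n(\xi)\hat\varphi(\xi)\ud\xi .
\]
For $\delta\in(0,1)$ let
\[
R_n(\delta)=(2\pi)^{-d}\int_{|\xi|\ge\delta}g_n(\xi)\big(\hat\varphi(\xi)-\ind{B_1}(\xi)\big)\ud\xi .
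\]
By Lemma \ref{lem:Hn}, $\liminf H_n>0$ and $(2\pi)^{-d}\int_{B_1}|g_n|=H_n+o(1)$. Therefore
\begin{equation}\label{eq:split}
\limsup_{n\to\infty}H_n^{-1}\,|P_n-H_n-R_n(\delta)|\le2\delta .
\end{equation}
By \eqref{eq:mono}, for large $n$ and all $|\xi|\ge\delta$ we have $\Lambda_n(\xi)\ge\Lambda_n(\delta/2)\ge\log(\delta/3)$. Hence \eqref{eq:gn} and \eqref{eq:incr} give
\begin{equation}\label{eq:dom}
|g_n(\xi)|\le C_\delta(3/\delta)^{a_n}(1+|\xi|^2),\qquad|\xi|\ge\delta .
\end{equation}

If $a\ge d$, then $R_n(\delta)=o(H_n)$ by \eqref{eq:dom} and Lemma \ref{lem:Hn}. Since $\delta$ is arbitrary, $P_n=H_n+o(H_n)$. In this case also $\beta(a_n)=o(H_n)$.

If $a<d$, then \eqref{eq:dom} allows us to pass to the limit in $R_n(\delta)$. Letting then $\delta\to0$ in \eqref{eq:split}, we get $P_n=H_n+\beta_\varphi+o(H_n)$, where
\[
\beta_\varphi=(2\pi)^{-d}\int_{\RR^d}g\,(\hat\varphi-\ind{B_1})\ud\xi
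=\frac1{d-a}\Big(\kappa(a)\int_{\RR^d}|y|^{a-d}\varphi(y)\ud y-\kappa(d)\Big).
\]
For $a>0$ the last equality holds because $|\xi|^{-a}$ is the Fourier transform of the Riesz kernel $a\kappa(a)(d-a)^{-1}|y|^{a-d}$, see \cite[Chapter V, \S1]{Stein}. For $a=0$ it follows by continuity.

Finally, $p(t_n,r_n)/S_n\le P_n$ if $\varphi$ is supported in $\{1-\epsilon<|y|<1\}$, and the opposite inequality holds if $\varphi$ is supported in $\{1<|y|<1+\epsilon\}$. This proves \eqref{eq:goal} for $a\ge d$. For $a<d$ it remains to note that $\beta(a_n)\to\beta(a)$, and that $\beta_\varphi\to\beta(a)$ as $\epsilon\to0$.
\end{proof}

\begin{corollary}\label{cor:H}
If $\psi\in\Pi_\ell^\infty$ (respectively, $\psi\in\Pi^0_\ell$), then there is $r_0>0$ such that $p(t,x)\asymp H(t,|x|)$ for all $t>0$ and $0<|x|\le r_0$ (respectively, $|x|\ge r_0$). The comparability constant depends only on $d$.
\end{corollary}

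\begin{proof}
This follows from \eqref{eq:goal}, since $0\le\beta\le C(d)$ and $\liminf H_n\ge\kappa(d)/d$.
\end{proof}

\subsection{Small and large $t\ell(|x|^{-1})$}

\begin{corollary}\label{cor:regimes}
Let $\psi\in\Pi^\infty_\ell$ and $\gamma\in(0,1)$, and fix $s_1$ in the domain of $\ell$. The following hold as $x\to0$.
\begin{enumerate}
\item[(i)] Uniformly in those $t$ for which $t\ell(s)\le d-\gamma$ for all $s\in[s_1,|x|^{-1}]$,
\[
p(t,x)\sim\frac{\Gamma((d-a)/2)}{2^a\pi^{d/2}\Gamma(a/2)}\,|x|^{-d}e^{-t\psi(|x|^{-1})},\qquad a=t\ell(|x|^{-1}).
\]
\item[(ii)] Uniformly in those $t$ for which $t\ell(s)\ge d+\gamma$ for all $s\ge|x|^{-1}$, we have $p(t,x)\sim p(t,0)<\infty$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) Choose $s_2\ge s_1$ so that for $s\ge s_2$ and $\lambda\in[1,2]$,
\[
\psi(2s)-\psi(s)\le\frac{d-\gamma/2}{d-\gamma}\,\ell(s)\log2,\qquad\psi(\lambda s)-\psi(s)\le\ell(s).
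\]
Summing over dyadic scales, for $s_2\le s\le1/r_n$ we obtain
\[
t_n\big(\psi(1/r_n)-\psi(s)\big)\le C+(d-\gamma/2)\log\frac1{sr_n}.
\]
As $t_n\le d/\ell(s_1)$, this extends to $0<s<s_2$ with a larger $C$. Hence \eqref{eq:gn} and \eqref{eq:incr}, the latter with exponent $\gamma/4$, yield $|g_n(\xi)|\le C|\xi|^{-d+\gamma/4}$ on $B_1$. By dominated convergence $H_n\to\kappa(d)/(d-a)$, where $a=\lim a_n$. Now \eqref{eq:goal} gives $p(t_n,r_n)/S_n\to\kappa(a)/(d-a)$, which is the claim.

(ii) For large $n$ we have $t_n(\psi(2s)-\psi(s))\ge(d+\gamma/2)\log2$ for all $s\ge1/r_n$, and $\Lambda_n(\xi)\ge-1$ for $1\le|\xi|\le2$. Thus $e^{-a_n\Lambda_n(\xi)}\le Ce^{a_n}|\xi|^{-d-\gamma/2}$ for $|\xi|\ge1$. In particular $e^{-t_n\psi}$ is integrable, and
\[
0\le\frac{p(t_n,0)}{S_n}-H_n=\frac{1}{(2\pi)^da_n}\Big(|B_1|+\int_{|\xi|\ge1}e^{-a_n\Lambda_n(\xi)}\ud\xi\Big)\le Ce^{a_n}.
\]
The right-hand side is $o(H_n)$ by Lemma \ref{lem:Hn}, and we conclude by \eqref{eq:goal}.
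\end{proof}

For bounded $\ell$ and $t\to0$, part (i) reduces to \eqref{eq:GRT1}. It also determines the exact range of \eqref{eq:GRT2}.

\begin{corollary}\label{cor:range}
Let $\psi\in\Pi^\infty_\ell$ and $T>0$. The estimate \eqref{eq:GRT2} holds for $t\in(0,T]$ and $x$ in some punctured ball about $0$ if and only if $T\limsup_{s\to\infty}\ell(s)<d$. If $\limsup_{s\to\infty}\ell(s)=\infty$, then \eqref{eq:GRT1} is false.
\end{corollary}

\begin{proof}
Sufficiency follows from Corollary \ref{cor:regimes}(i). If the condition fails, there are $r_n\to0$ and $t_n\le T$ with $a_n\to d$. Then $p(t_n,r_n)/S_n\to\infty$ by \eqref{eq:goal} and Lemma \ref{lem:Hn}. For unbounded $\ell$ we may take $t_n\to0$. Moreover $t_n\psi(1/r_n)\to\infty$, because \eqref{eq:haan} and $\psi\ge0$ force $\psi/\ell\to\infty$.
\end{proof}

\section{The level decomposition}\label{sec:level}

From now on $\mathbf X$ is an arbitrary isotropic unimodal L\'evy process. In this section all constants depend only on $d$. For $u\ge0$ let
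\[
\rho(u)=\sup\{r>0:\nu(r)>u\},\qquad\nu_u=(\nu-u)^+,
\]
with $\sup\emptyset=0$. By right-continuity, $\nu(r)>u$ if and only if $r<\rho(u)$. Let $\mathbf X^u$ be the isotropic unimodal L\'evy process (possibly zero) with Gaussian coefficient $\sigma$ and L\'evy density $\nu_u$. We denote its exponent by $\psi_u$ and its density by $p_u$. Its jumps are bounded by $\rho(u)$. We set
\[
\Phi(u)=\int_{\RR^d}\min\{\nu(y),u\}\ud y=\int_0^u|B_{\rho(w)}|\ud w,\qquad
V(u)=2d\sigma^2+\int_{\RR^d}|y|^2\nu_u(y)\ud y .
\]
Then $\EE|X^u_t|^2=tV(u)$, and $V(u)\le s^2K(s)$ whenever $s\ge\rho(u)$ and $s>0$. For $t,r>0$ we define
\begin{align*}
Q(t,r)&=t\int_0^{\nu(r)}\Big(1+\frac{tV(u)}{\rho(u)^2}\Big)^{-d/2}e^{-t\Phi(u)}\ud u,\\
W(t,r)&=\Big(1+\frac{tV(\nu(r))}{r^2}\Big)^{-d/2}e^{-t\Phi(\nu(r))}.
\end{align*}

\begin{lemma}\label{lem:ball}
Let $Y$ be the value at time $1$ of an isotropic unimodal L\'evy process with jumps bounded by $1$, and let $\eta=\EE|Y|^2$. Then
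\begin{align}
\EE e^{-|Y-x|^2/4}&\le C(1+\eta)^{-d/2},&&x\in\RR^d,\label{eq:ballup}\\
\PP(|Y-x|<1)&\ge c(1+\eta)^{-d/2},&&|x|<1.\label{eq:balllow}
\end{align}
\end{lemma}

\begin{proof}
Let $\Psi$ be the exponent of $Y$. Since $1-\cos z\ge z^2/3$ for $|z|\le1$, we have $\Psi(\xi)\ge\eta|\xi|^2/(3d)$ for $|\xi|\le1$. By \eqref{eq:pi}, $\Psi(\xi)\ge c\eta$ for $|\xi|\ge1$. So the left-hand side of \eqref{eq:ballup} is at most
\[
\pi^{-d/2}\int_{\RR^d}e^{-\Psi(\xi)-|\xi|^2}\ud\xi\le C(1+\eta)^{-d/2}+e^{-c\eta},
\]
which proves \eqref{eq:ballup}.

Let $R^2=2(1+\eta)$. Unimodality and Chebyshev's inequality give
\[
\PP(|Y|<1)\ge R^{-d}\,\PP(|Y|<R)\ge R^{-d}/2.
\]
As in the proof of \cite[Proposition 5.2]{GRT}, if $|x|,|y|<1$ and $2\sprod{x}{y}\ge|x||y|$, then $|x-y|<1$. By isotropy, given $|Y|$, the event $2\sprod{x}{Y}\ge|x||Y|$ has probability at least $c$. This proves \eqref{eq:balllow}.
\end{proof}

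\begin{proposition}\label{prop:dec}
Let $t,r>0$ and $v=\nu(r)$. Then
\begin{equation}\label{eq:dec}
\PP(X_t\in\mathrm{d}x)=e^{-t\Phi(v)}\,\PP(X^v_t\in\mathrm{d}x)+G(x)\ud x,\qquad\text{where}\quad0\le G\le CQ(t,r).
\end{equation}
Moreover, $p(t,r)\ge cQ(t,r)$, and for all $s>0$,
\begin{equation}\label{eq:dec2}
e^{-t\Phi(v)}p_v(t,s)\le p(t,s)\le e^{-t\Phi(v)}p_v(t,s)+CQ(t,r).
\end{equation}
\end{proposition}

\begin{proof}
Since $\min\{\nu,u\}=\int_0^u\ind{B_{\rho(w)}}\ud w$ almost everywhere, we have
\[
\Phi(u)+\psi_u(\xi)=\psi(\xi)+\int_0^u\int_{B_{\rho(w)}}\cos\sprod{\xi}{y}\ud y\ud w .
\]
This function is absolutely continuous in $u\in[0,v]$. Therefore
\[
e^{-t\psi(\xi)}=e^{-t\Phi(v)-t\psi_v(\xi)}+t\int_0^ve^{-t\Phi(u)-t\psi_u(\xi)}\int_{B_{\rho(u)}}\cos\sprod{\xi}{y}\ud y\ud u .
\]
This is the Fourier transform of the identity in \eqref{eq:dec}, with
\[
G(x)=t\int_0^ve^{-t\Phi(u)}\,\PP\big(|X_t^u-x|<\rho(u)\big)\ud u .
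\]
We apply Lemma \ref{lem:ball} to $Y=X^u_t/\rho(u)$. From \eqref{eq:ballup} we get $G\le CQ(t,r)$, and \eqref{eq:dec2} follows by right-continuity. If $|x|>r$ and $u<\nu(x)$, then $|x|<\rho(u)$, so \eqref{eq:balllow} gives $G(x)\ge cQ(t,|x|)$. Thus $p(t,s)\ge cQ(t,s)$ for almost all $s>r$, and we let $s$ decrease to $r$.
\end{proof}

\begin{lemma}\label{lem:W}
For all $t,r>0$ we have $t\nu(r)W(t,r)\le CQ(t,r)$.
\end{lemma}

\begin{proof}
Let $0<u<v=\nu(r)$ and $z=t(\Phi(v)-\Phi(u))$. Then
\[
tV(u)-tV(v)=t\int_u^v\int_{B_{\rho(w)}}|y|^2\ud y\ud w\le\rho(u)^2z .
\]
As $\rho(u)>r$, we get $1+tV(u)/\rho(u)^2\le(1+tV(v)/r^2)(1+z)$. Hence the integrand defining $Q$ is at least $e^z(1+z)^{-d/2}W(t,r)\ge cW(t,r)$.
\end{proof}

\section{Estimates for heat kernels}\label{sec:est}

Fix $t,r>0$ and let $v=\nu(r)$. By Proposition \ref{prop:dec}, it remains to estimate $p_v(t,s)$ for $s$ close to $r$. For an integer $m\ge2$ set
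\begin{align*}
I_m(s)&=\sup_{\lambda\ge0}\Big\{\lambda s-t\sigma^2\lambda^2-t\int_{|y|\le r/m}\big(\cosh(\lambda y_1)-1\big)\nu_v(y)\ud y\Big\},\\
L(s)&=t\int_{|y|>s}\nu_v(y)\ud y,
\end{align*}
and
\[
J_m(t,r)=\inf\Big\{I_m(s_0)+\sum_{j=1}^k\log^+\frac1{L(s_j)}\Big\}\in[0,\infty].
\]
The infimum is taken over all \emph{admissible} tuples $(s_0,\dots,s_k)$, that is, those with
\[
0\le k\le m,\qquad s_0\in[0,r],\qquad s_1,\dots,s_k\in[r/m,r],\qquad s_0+\dots+s_k\ge r .
\]
Thus $J_m$ is the least cost of covering the distance $r$ by a deviation of the small jumps and at most $m$ large jumps. We define
\begin{equation}\label{eq:F}
J(t,r)=\sup_{m\ge2}\big(J_m(t,r)-m^2\big),\qquad F(t,r)=Q(t,r)+r^{-d}\,W(t,r)\,e^{-J(t,r)} .
\end{equation}

Let $Y=X_t^v/r$, and let $Y_1$ be its first coordinate. The numbers $J_m=J_m(t,r)$ are invariant under rescaling of time and space. So in Propositions \ref{prop:low} and \ref{prop:up} we may and do assume that $t=r=1$. We write $Y=Y'+Y''$ with independent terms, where $Y''$ is the sum of the jumps of length greater than $1/m$. Then
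\[
I_m(s)=\sup_{\lambda\ge0}\big(\lambda s-M(\lambda)\big),\qquad M(\lambda)=\log\EE e^{\lambda Y_1'} .
\]

\subsection{Estimates from below}

\begin{lemma}\label{lem:PZ}
For each $b\ge1$ there is $c(b)>0$ with the following property. If $Z$ is a symmetric infinitely divisible random variable with L\'evy measure carried by $[-1,1]$ and variance $\varsigma^2\ge1/b$, then $\PP(Z>b\varsigma)\ge c(b)$.
\end{lemma}

\begin{proof}
Write $Z$ as a sum of $k=\lceil4b^2\rceil$ independent, identically distributed, symmetric terms $Z_j$. Then $\EE Z_j^2=\varsigma^2/k$ and
\[
\EE Z_j^4\le3\varsigma^4/k^2+\varsigma^2/k\le(3+kb)(\EE Z_j^2)^2.
\]
By the Paley--Zygmund inequality and symmetry, $Z_j>\varsigma/(2\sqrt k)$ with probability at least $1/(4(3+kb))$. If this happens for every $j$, then $Z>b\varsigma$.
\end{proof}

\begin{proposition}\label{prop:low}
For each $m\ge2$ there is $c=c(d,m)>0$ such that
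\[
\PP\big(Y_1>1-5/\sqrt m\big)\ge ce^{-J_m}.
\]
\end{proposition}

\begin{proof}
Fix an admissible tuple and put $\tau=2/\sqrt m$. We first show that
\begin{equation}\label{eq:small}
\PP(Y_1'\ge s_0-2\tau)\ge ce^{-I_m(s_0)}.
\end{equation}
If $s_0\le2\tau$, this follows from symmetry. If $s_0>2\tau$ and $M\equiv0$, then $I_m(s_0)=\infty$. In the remaining case choose $\lambda>0$ with $M'(\lambda)=s_0-\tau\in(\tau,1)$.

Suppose that $\lambda<m$. Since $\sinh z\le2z$ on $[0,1]$, we have $\tau<M'(\lambda)\le2mM''(0)$. So the variance of $Y_1'$ is at least $m^{-3/2}$, and Lemma \ref{lem:PZ} with $b=m^{3/2}$ gives $\PP(Y'_1>1)\ge c$.

Suppose that $\lambda\ge m$. The inequality $z\cosh z\le(1+z)\sinh z$, valid for $z\ge0$, implies
\[
M''(\lambda)\le(\lambda^{-1}+m^{-1})M'(\lambda)\le\tau^2/2 .
\]
Under the probability measure $e^{\lambda Y'_1-M(\lambda)}\ud\PP$, the variable $Y_1'$ has mean $s_0-\tau$ and variance $M''(\lambda)$. Hence it lies in $[s_0-2\tau,s_0]$ with probability at least $1/2$ for this measure. Therefore
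\[
\PP(s_0-2\tau\le Y_1'\le s_0)\ge\tfrac12e^{M(\lambda)-\lambda s_0}\ge\tfrac12e^{-I_m(s_0)},
\]
and \eqref{eq:small} is proved.

Next, write $Y''=Z^1+\dots+Z^m$ with independent, identically distributed compound Poisson terms. Let $1\le j\le k$. By isotropy, the number of jumps $y$ of $Z^j$ with $|y|>s_j$ and $|y_1|\ge(1-1/m)|y|$ is Poisson with mean $c_1L(s_j)$, where $c_1=c_1(d,m)>0$. Given the jumps up to sign, their signs are independent and uniform. So if such a jump exists, then with conditional probability at least $1/4$ its first coordinate is positive and the other first coordinates have a non-negative sum. Consequently
\[
\PP\big(Z^j_1\ge(1-1/m)s_j\big)\ge\tfrac14\big(1-e^{-c_1L(s_j)}\big)\ge c\min\{1,L(s_j)\}.
\]
For $j>k$ we use $\PP(Z_1^j\ge0)\ge1/2$. These $m$ events and the one in \eqref{eq:small} are independent, and on their intersection $Y_1\ge1-1/m-2\tau>1-5/\sqrt m$. It remains to take the supremum over admissible tuples.
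\end{proof}

\subsection{Estimates from above}

\begin{proposition}\label{prop:up}
For each $\epsilon\in(0,1)$ there is $C=C(\epsilon)$ such that
\[
\PP(Y_1\ge1+\epsilon/2)\le Ce^{-J(t,r)}.
\]
\end{proposition}

\begin{proof}
Fix $m\ge2$. Let $n_0=\lceil2/\epsilon\rceil$ and $n=\max\{m,n_0\}$, and let $\mathcal G$ be the set of multiples of $1/(mn)$ in $[0,1]$. For an admissible tuple $\mathbf s=(s_0,\dots,s_k)$, let $A_{\mathbf s}$ be the event that $(Y_1')^+\ge s_0$ and that $Y''$ has $k$ distinct jumps whose lengths exceed $s_1,\dots,s_k$ respectively.

We claim that $\PP(A_{\mathbf s})\le e^{-J_m}$. By Chernoff's bound, $\PP((Y_1')^+\ge s_0)\le e^{-I_m(s_0)}$. Now keep only the indices $j\geq1$ with $L(s_j)<1$. The expected number of ways to assign distinct jumps of the required lengths to these indices is the product of the corresponding $L(s_j)$. So the second condition has probability at most $\prod_{j=1}^k\min\{1,L(s_j)\}$, and the claim follows by independence.

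Suppose that $Y_1\ge1+1/n$. If $Y''$ has at least $m$ jumps, then $A_{\mathbf s}$ occurs with $k=m$ and $\mathbf s=(0,1/m,\dots,1/m)$. Otherwise it has $k<m$ jumps. Let $s_j$ be the largest element of $\mathcal G$ strictly smaller than the length of the $j$th jump; then $s_j\ge1/m$. Let $s_0$ be the largest element of $\mathcal G$ not exceeding $(Y_1')^+$. Either $s_0=1$, or
\[
s_0+\dots+s_k\ge Y_1-\frac{k+1}{mn}\ge1.
\]
In both cases $\mathbf s$ is admissible and $A_{\mathbf s}$ occurs.

At most $\sum_{i=0}^m(mn+1)^i\le(mn+2)^m$ tuples arise in this way. If $m\ge n_0$, this bound equals $(m^2+2)^m\le e^{m^2}$. If $m<n_0$, it is at most $C=(n_0^2+2)^{n_0}$. Hence $\PP(Y_1\ge1+\epsilon/2)\le Ce^{m^2-J_m}$ for every $m\ge2$.
\end{proof}

\subsection{Sharp two-sided estimates}

\begin{theorem}\label{thm:main}
For each $\epsilon\in(0,1/2]$ there is $C=C(d,\epsilon)$ such that for every isotropic unimodal L\'evy process on $\RR^d$ and all $t,r>0$,
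\[
C^{-1}p\big(t,(1+\epsilon)r\big)\le F(t,r)\le C\,p\big(t,(1-\epsilon)r\big).
\]
The same holds if $J$ in the definition of $F$ is replaced by $J_m$ with $m=\lceil25\epsilon^{-2}\rceil$.
\end{theorem}

\begin{proof}
Let $f(s)=r^dp_v(t,rs)$ be the density of $Y$, and let $\eta=\EE|Y|^2=tV(v)/r^2$. Let $E$ stand for either $e^{-J}$ or $e^{-J_m}$. Since $e^{-J}\le e^{m^2}e^{-J_m}$, Propositions \ref{prop:low} and \ref{prop:up} give
\begin{equation}\label{eq:tails}
c\,\PP(Y_1\ge1+\epsilon/2)\le E\le C\,\PP(Y_1>1-\epsilon).
\end{equation}
In view of \eqref{eq:dec2} and the bound $p(t,(1-\epsilon)r)\ge p(t,r)\ge cQ(t,r)$, it is enough to prove that
\begin{equation}\label{eq:f}
c\,f(1+\epsilon)\le(1+\eta)^{-d/2}E\le Cf(1-\epsilon).
\end{equation}

Suppose first that $\eta\le1/32$. The set $\{y:y_1\ge1+\epsilon/2,\ |y|<1+\epsilon\}$ has positive volume, and $f\ge f(1+\epsilon)$ on it. So the first inequality in \eqref{eq:f} follows from \eqref{eq:tails}.

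For the second one put $s=1-\epsilon$. By Chebyshev's inequality, $\PP(|Y|>s)\le1/8$. We use the argument of Hoffmann-J\o rgensen \cite{HJ}. When the process $\mathbf X^v/r$ first leaves the closed ball of radius $s$, its norm is at most $s+1$. Hence the strong Markov property and L\'evy's maximal inequality give
\[
\PP(|Y|>2s+1)\le\PP\Big(\sup_{t'\le t}|X^v_{t'}|>rs\Big)^2\le4\,\PP(|Y|>s)^2\le\tfrac12\PP(|Y|>s).
\]
Therefore $|B_3|f(s)\ge\PP(s<|Y|\le3)\ge\frac12\PP(|Y|>s)\ge cE$.

Suppose now that $\eta>1/32$. The variance of $Y_1$ is $\eta/d$, so Lemma \ref{lem:PZ} with $b=32d$ gives
\[
\PP\big(Y_1>2\sqrt{1+\eta}\big)\ge c_0,\qquad c_0=c_0(d)>0.
\]
By \eqref{eq:tails}, $E\asymp1$. By Chebyshev's inequality there is $C_0=C_0(d)$ such that
\[
\PP\big(2\sqrt{1+\eta}<|Y|<C_0\sqrt{1+\eta}\big)\ge c_0/2,
\]
whence $f(1-\epsilon)\ge c(1+\eta)^{-d/2}$. Finally, by \eqref{eq:ballup}, $|B_1|f(1+\epsilon)\le\PP(|Y|<1)\le C(1+\eta)^{-d/2}$. This proves \eqref{eq:f}.
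\end{proof}

\begin{remark}
The constant does not depend on $t$. Integrating against $e^{-\lambda t}\ud t$, $\lambda\ge0$, we thus obtain two-sided bounds of the same type for the Green function and all resolvent kernels.
\end{remark}

\subsection{Estimates without dilation}

For $t,r>0$ let
\[
D(t,r)=\int_{\RR^d}\big(e^{-t\psi(\xi)}-e^{-t\psi(2\xi)}\big)e^{-r^2|\xi|^2}\ud\xi .
\]
Up to rescaling, the bound $p\le CD$ appears in the proof of \cite[Lemma 5.5]{GRT}. We determine when it is sharp.

\begin{theorem}\label{thm:D}
There are constants depending only on $d$ such that for every isotropic unimodal L\'evy process on $\RR^d$ and all $t,r>0$,
\begin{equation}\label{eq:D}
c\,\frac{r^d\nu(r)}{K(r)}\,D(t,r)\le Q(t,r)\le C\,p(t,r)\le C'D(t,r).
\end{equation}
If $U\subset(0,\infty)$ is an open interval, then $p(t,r)\asymp D(t,r)$ for all $t>0$ and $r\in U$ if and only if $K(r)\asymp r^d\nu(r)$ on $U$.
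\end{theorem}

\begin{proof}
Let $\chi(z)=e^{-|z|^2/4}-e^{-|z|^2}\ge0$. By the Fourier formula for the Gaussian,
\[
D(t,r)=\pi^{d/2}r^{-d}\,\EE\chi(X_t/r)\ge\pi^{d/2}p(t,r)\int_{B_1}\chi(z)\ud z .
\]
Together with Proposition \ref{prop:dec}, this gives the last two inequalities in \eqref{eq:D}.

Let $Y$ and $\eta$ be as in the previous proof. Since $\chi(z)\le\min\{|z|^2,e^{-|z|^2/4}\}$, by \eqref{eq:ballup} we have
\[
\EE\chi(Y)\le C\min\{\eta,(1+\eta)^{-d/2}\}\le C\eta(1+\eta)^{-d/2}.
\]
As $\eta\le tK(r)$, formula \eqref{eq:dec} yields
\[
D(t,r)\le CQ(t,r)+Ctr^{-d}K(r)W(t,r).
\]
We multiply by $r^d\nu(r)/K(r)$, which is bounded, and apply Lemma \ref{lem:W}. This proves \eqref{eq:D}, and with it the sufficiency of the condition.

For the necessity, note that $\chi$ is a radial Schwartz function with $\chi(0)=0$. The formula for the generator gives
\[
\lim_{t\to0^+}t^{-1}\EE\chi(X_t/r)=\frac{3d\sigma^2}{2r^2}+\int_{\RR^d}\chi(y/r)\nu(y)\ud y\ge cK(r).
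\]
On the other hand $t^{-1}p(t,\cdot)\to\nu$ vaguely on $\RR^d\setminus\{0\}$, so by monotonicity $\limsup_{t\to0^+}t^{-1}p(t,r)\le\nu(s)$ for all $s<r$. If $p\asymp D$ on $(0,\infty)\times U$, we get $\nu(s)\ge cr^{-d}K(r)$ for $s<r$ in $U$. Now let $r$ decrease to $s$.
\end{proof}

\begin{corollary}\label{cor:q}
Let $r_0\in(0,\infty]$, and suppose that $K(r)\le Ar^d\nu(r)$ for all $r<r_0$. Put
\[
q(t,r)=t\int_0^{\nu(r)}e^{-t\Phi(u)}\ud u.
\]
Then for all $t>0$ and $r<r_0$,
\[
c\big(1+A+th(r_0)\big)^{-d/2}q(t,r)\le p(t,r)\le CA\,q(t,r),
\]
where $c$ and $C$ depend only on $d$.
\end{corollary}

\begin{proof}
The upper bound follows from \eqref{eq:D} and $Q\le q$.

Let $0<u<v=\nu(r)$ and $s=\rho(u)$, so that $\nu(s)\le u$. If $s<r_0$, then $K(s)\le As^du$. Otherwise $K(s)\le h(r_0)$. Since $\Phi'(u)=|B_s|$ almost everywhere,
\[
tV(u)/\rho(u)^2\le tK(s)\le CA\,tu\Phi'(u)+th(r_0).
\]
Integration by parts shows that
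\[
\int_0^vtu\Phi'(u)e^{-t\Phi(u)}\ud u\le\int_0^ve^{-t\Phi(u)}\ud u .
\]
Hence the mean of $tV(u)/\rho(u)^2$ with respect to the normalized measure $e^{-t\Phi(u)}\ud u$ on $(0,v)$ is at most $CA+th(r_0)$. By Jensen's inequality, $Q\ge(1+CA+th(r_0))^{-d/2}q$, and we conclude by \eqref{eq:D}.
\end{proof}

If $\sigma=0$ and $\nu(s)\le C(r/s)^{d+\alpha}\nu(r)$ for some $\alpha<2$ and all $s<r<r_0$, then the hypothesis of Corollary \ref{cor:q} follows by integration. This proves \eqref{eq:intro-q}.

\section{Examples}\label{sec:ex}

\begin{example}
Let $\nu(y)=\omega^{-1}|y|^{-d}\log^+(1/|y|)$ and $\sigma=0$, where $\omega$ is the surface measure of the unit sphere. Let $\Omega$ be the characteristic function of the uniform distribution on that sphere. For $s\ge1$,
\[
s\psi'(s)=\int_0^s(1-\Omega(w))\frac{\mathrm{d}w}{w}=\log s+c_1+O(s^{-1/2}).
\]
Hence $\psi(s)=\frac12(\log s+c_1)^2+O(1)$, and $\psi\in\Pi^\infty_\ell$ with the unbounded function $\ell(s)=\log s$. Corollary \ref{cor:regimes} describes $p(t,x)$ when $t\log(1/|x|)$ stays away from $d$.

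In the critical window, let $\log(1/|x|)=d/t+z/\sqrt t$ with $z\in\RR$ fixed, and let $t\to0$. Theorem \ref{thm:asym} and Lemma \ref{lem:Hn} give $p(t,x)\sim(2\pi)^{-d}\int_{|\xi|<1/|x|}e^{-t\psi(\xi)}\ud\xi$. After the substitution $w=\log|\xi|+c_1$, the integrand over $|\xi|\ge1$ is asymptotically proportional to $e^{dw-tw^2/2}$. Therefore
\[
\frac{p(t,x)}{p(t,0)}\longrightarrow\frac1{\sqrt{2\pi}}\int_{-\infty}^ze^{-w^2/2}\ud w .
\]
\end{example}

\begin{example}
Let $\nu=\sum_{j\ge0}|B_{2^{-j}}|^{-1}\ind{B_{2^{-j}}}$ and $\sigma=0$. Then $\psi(s)=\log_2s+O(1)$ is slowly varying at infinity. It belongs to no class $\Pi_\ell^\infty$, because $\nu$ is not regularly varying at $0$, see \cite[Theorem 3.5]{GRT}. We have $\nu(r)\asymp r^{-d}$ for $r<1$, and $\Phi(u)=d^{-1}\log_2u+O(1)$ for $u\ge1$. By Corollary \ref{cor:q}, for every $T>0$,
\[
p(t,x)\asymp t\int_1^{|x|^{-d}}u^{-t/(d\log2)}\ud u,\qquad t\le T,\quad0<|x|\le1/2 .
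\]
\end{example}

\begin{example}
For Brownian motion, $Q=0$ and $J_m(t,r)=r^2/(4\sigma^2t)$ for every $m$. Thus
\[
F(t,r)=e^4\,(r^2+2d\sigma^2t)^{-d/2}e^{-r^2/(4\sigma^2t)},
\]
with the exact constant in the Gaussian exponent.
\end{example}

\begin{example}\label{ex:zero}
The previous example already shows that Theorem \ref{thm:main} fails for $\epsilon=0$. It fails also for slowly varying exponents. Let $d=1$, $\sigma=0$, $\nu=\ind{(-1,1)}$ and $3/2<r<2$. The paths with exactly two jumps give $p(t,r)\ge\frac12e^{-2t}t^2(2-r)$.

Here $Q(t,r)=0$ and $L(s)=2t(1-s)^+$. Taking $\lambda=(9/r)\log(1/t)$, we find that $e^{-I_9(s_0)}\le e^2t^{9s_0/r}$ for $t<1$. Fix $\gamma>0$. As $t\to0$, the tuples with $k\ne2$, and those with $k=2$ and $s_0\ge\gamma$, contribute $o(t^2)$ to $e^{-J_9}$. The remaining ones contribute at most $t^2(2-r+\gamma)^2$. Therefore
\[
\limsup_{t\to0^+}\frac{F(t,r)}{p(t,r)}\le C(2-r),
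\]
and the right-hand side tends to $0$ as $r\to2$.
\end{example}

\end{document}
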